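# A Short Proof of Asymptotic Normality for the Divide and Conquer Wald Statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battey, Fan, Liu, Lu and Zhu showed that the Wald statistic aggregated from debiased LASSO fits on $k$ subsamples is asymptotically normal when $k=o(\sqrt n/(s\log d))$. Here $n$ is the sample size, $d$ the dimension and $s$ the sparsity. This paper derives their theorem from one deterministic inequality, which bounds the average of the reciprocal local variances by a full sample second moment. The argument needs no concentration inequality, no truncation and no verification of the Lindeberg condition. It also shows that one of the two constraints in the debiasing program can be dropped when $k\to\infty$. A separate short argument treats the companion result for generalized linear models.

## 1 Introduction

A dataset too large for one machine is often analyzed by divide and conquer (DC): the $n$ observations are split into $k$ subsamples, a statistic is computed on each, and the results are averaged. Averaging reduces variance but not bias, so there is a limit to how large $k$ can be. For testing one coefficient of a sparse linear model, the main theorem of Battey et al. (2015, Theorem 3.3) shows that the DC Wald statistic keeps its normal limit for $k=o(\sqrt n/(s\log d))$.

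Their proof bounds the $k$ local variances from below, uniformly over the subsamples. It then splits the accumulated bias into three parts by truncation, and checks the Lindeberg condition with a fourth moment calculation.

The observation behind the present proof is that the local variances never need to be controlled individually. Only the average of their reciprocals matters, and this is at most four times the mean square of one column of the *full* design matrix. That bound holds for every realization and does not involve $k$. It controls both the bias and the largest weight given to any one error, which leaves only the characteristic function argument for i.i.d. sums.

The closest earlier work, apart from Battey et al. (2015, 2018), is Javanmard and Montanari (2014). The debiasing program and the Cauchy–Schwarz lower bound on a single variance are theirs. The decomposition into noise and bias goes back to Zhang and Zhang (2014) and van de Geer et al. (2014). A union bound over local LASSO fits appears in Lee et al. (2017), and the central limit theorem for weighted i.i.d. sums is that of Hájek and Šidák (1967). For a single sample, Voltarelli and Oliveira (2026) also avoid the Lindeberg–Feller theorem, but they assume an $\ell_1$ bound on the population debiasing direction, which is not available here. The contribution of this paper is the averaged inequality and its double use in Lemma 5.1.

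Section 2 fixes notation and Section 3 states the results. Section 4 compares the argument with earlier ones, and Section 5 contains the proofs. The appendix gives two supplements that those proofs do not use. References to Battey et al. follow the 2015 version.

## 2 Background and Notation

### 2.1 Generic Notation

Write $e_v$ for the $v$th coordinate vector, $\|X\|_{\max}$ for the largest absolute entry of a matrix, and $\leadsto$ for weak convergence. The constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n,d,s,k$. The sub-Gaussian norm is $\|Z\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\mathbb E|Z|^q)^{1/q}$. For a random vector it is the supremum of this norm over projections on unit vectors.

The proof of the main theorem uses no exponential tail bound. The supplementary results use the Hoeffding and Bernstein inequalities in the following form (Vershynin, 2012). If $Z_1,\dots,Z_N$ are i.i.d. with $\|Z_1\|_{\psi_2}\le K$, then for some $c=c(K)>0$ and all $t>0$,

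$$
\mathbb P\Big(\Big|\frac1N\sum_{i=1}^N Z_i-\mathbb EZ_1\Big|>t\Big)\le 2e^{-cNt^2}. \tag{2.1}
$$

If $Z_1$ is instead a product of two variables of sub-Gaussian norm at most $K$, then (2.1) holds for $0<t\le1$.

### 2.2 The Divide and Conquer Framework

The data are i.i.d. pairs $(X_i,Y_i)\in\mathbb R^d\times\mathbb R$, $i\le n$. The parameter $\beta^*$ has $s\ge1$ nonzero entries, and $v$ is the coordinate of interest. Battey et al. work in the regime $d\gg n$, and accordingly $d\ge n$ is assumed. Proposition A.2 shows that the main theorem also holds without this assumption.

The indices are split, independently of the data, into sets $\mathcal I_1,\dots,\mathcal I_k$ of size $n_k=n/k$. A superscript $(j)$ restricts a vector, or the rows of the design matrix $X$, to $\mathcal I_j$. Put

$$
\Sigma=\mathbb E X_1X_1^T,\qquad \widehat\Sigma^{(j)}=\frac{X^{(j)T}X^{(j)}}{n_k},\qquad \omega=\sqrt{\frac{k\log d}{n}} .
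$$

The scaling $k=o(\sqrt n/(s\log d))$ says exactly that $\sqrt n\,s\omega^2\to0$. It implies $s\omega\sqrt{\log d}\to0$ and $k/d\to0$.

Let $\widehat\beta_j$ be the penalized estimator on subsample $j$, with tuning parameter $\lambda$, and let $h_j=\widehat\beta_j-\beta^*$. The following is a hypothesis of the theorem of Battey et al., written here at sample size $n_k$.

**Condition 2.1.** For each $\delta\in(0,1)$, the choice $\lambda\asymp\sqrt{\log(d/\delta)/n_k}$ gives

$$
\mathbb P\Big(\|h_j\|_1>Cs\sqrt{\log(d/\delta)/n_k}\Big)\le\delta .
$$

As in their analysis, $\lambda\asymp\omega$ throughout. This corresponds to taking $\delta$ to be a fixed negative power of $d$.

## 3 Divide and Conquer Hypothesis Tests

### 3.1 The Wald Test for the Linear Model

Let $Y_i=X_i^T\beta^*+\varepsilon_i$. The errors are i.i.d. and independent of $X$, with mean zero and variance $\sigma^2>0$. The pilot $\widehat\beta_j$ is the LASSO, which minimizes $\|Y^{(j)}-X^{(j)}\beta\|_2^2/(2n_k)+\lambda\|\beta\|_1$.

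The debiasing program chooses $z^{(j)}\in\mathbb R^{n_k}$ to minimize $\|z\|_2$ subject to

$$
\big\|X^{(j)T}z/n_k-e_v\big\|_\infty\le\vartheta_1,\qquad \|z\|_\infty\le\vartheta_2 . \tag{3.1}
$$

Battey et al. minimize either over vectors $z=X^{(j)}m$ or over all $z$, and the proof covers both versions. Define

$$
\widehat\beta^{\,d}_{j,v}=\widehat\beta_{j,v}+\frac{z^{(j)T}(Y^{(j)}-X^{(j)}\widehat\beta_j)}{n_k},\qquad
Q_j=\frac{\|z^{(j)}\|_2}{\sqrt{n_k}},\qquad
T_n=\frac{\sqrt n}{k}\sum_{j=1}^k\frac{\widehat\beta^{\,d}_{j,v}-\beta_v^*}{Q_j}.
$$

For $z^{(j)}=X^{(j)}m$ one has $Q_j=(m^T\widehat\Sigma^{(j)}m)^{1/2}$, which is their $\widehat Q^{(j)}_v$.

The statistic exists only when the $k$ programs are feasible. The theorem, like the original, therefore presupposes that this event has probability tending to one. Proposition A.1 verifies this for the usual tuning.

**Condition 3.1.** The eigenvalues of $\Sigma$ lie in a fixed interval $[C_{\min},C_{\max}]\subset(0,\infty)$.

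**Condition 3.2.** There is a constant $\kappa$ with $\|X_1\|_{\psi_2}\le\kappa$.

**Theorem 3.3** (Battey et al.). *Assume Conditions 2.1, 3.1 and 3.2, and $\mathbb E\varepsilon_1^4<\infty$. Let $\vartheta_1\asymp\sqrt{k\log d/n}$, $\vartheta_2=o(\sqrt n)$ and $k=o(\sqrt n/(s\log d))$. Then, for every coordinate $v$,*

$$
T_n\leadsto N(0,\sigma^2).
$$

To test $H_0:\beta_v^*=\beta_v^H$, estimate the noise level by $\overline\sigma^2=n^{-1}\sum_j\|Y^{(j)}-X^{(j)}\widehat\beta_j\|_2^2$. Let $\overline S_n$ be $T_n/\overline\sigma$ with $\beta_v^H$ in place of $\beta_v^*$.

**Corollary 3.4** (Battey et al.). *Under $H_0$ and the hypotheses of Theorem 3.3, $\sup_t|\mathbb P(\overline S_n\le t)-\Phi(t)|\to0$, where $\Phi$ is the standard normal distribution function.*

**Remark 3.5.** The proof of Theorem 3.3 gives more than the statement.

(i) Given feasibility and Condition 2.1, it uses only $\Sigma_{vv}=O(1)$ and $\sigma^2<\infty$.

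(ii) If $k\to\infty$, the second constraint in (3.1) may be deleted. Its only role is to make the weights $w$ of Lemma 5.1 uniformly small, and splitting already forces $\|w\|_\infty\le k^{-1/2}$.

### 3.2 The Wald Test for the Generalized Linear Model

This subsection is independent of Theorem 3.3. Given $X_i$, let $Y_i$ have density proportional to $\exp\{(y\eta_i-b(\eta_i))/\phi\}$, where $\eta_i=X_i^T\beta^*$ and the exponential family is fixed and nondegenerate. In particular, $b$ is smooth and $b''>0$. The pilot $\widehat\beta_j$ minimizes $\ell_j+\mathcal P_\lambda$, where

$$
\ell_j(\beta)=\frac1{n_k}\sum_{i\in\mathcal I_j}\{b(X_i^T\beta)-Y_iX_i^T\beta\}.
$$

Let $J^*=\mathbb E\nabla^2\ell_j(\beta^*)$ be invertible, put $\theta=(J^*)^{-1}e_v$, and let $\widehat\theta_j$ be the nodewise LASSO estimate of $\theta$ from subsample $j$. Only its error bound in (iii) below is used. There $s_1$ is the row sparsity of $(J^*)^{-1}$. The aggregated estimator is

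$$
\overline\beta^{\,d}_v=\frac1k\sum_{j=1}^k\big\{\widehat\beta_{j,v}-\widehat\theta_j^T\nabla\ell_j(\widehat\beta_j)\big\}.
$$

**Condition 3.6.** For positive constants $U$, $M$ and $\theta_{\min}$:

(i) $b''\le U$ on $\mathbb R$, and $\theta_v\ge\theta_{\min}$.

(ii) Each of $\|X_i\|_\infty$, $|X_i^T\beta^*|$ and $|X_i^T\theta|$ is at most $M$.

(iii) $\mathbb P(\|\widehat\theta_j-\theta\|_1>Cs_1\omega)\le1/d$.

(iv) $|\mathcal P_\lambda(\beta)-\mathcal P_\lambda(\beta')|\le\lambda\|\beta-\beta'\|_1$ for all $\beta,\beta'$.

Parts (i)–(iii) follow from the assumptions in Section 3.1.2 of Battey et al. Part (iv) is not among their stated assumptions, but it holds for the three penalties they name: LASSO, SCAD and MCP.

**Theorem 3.7.** *Assume Conditions 2.1 and 3.6, and let $k=o(\sqrt n/((s\vee s_1)\log d))$. Then*

$$
\overline\beta^{\,d}_v-\beta_v^*=-\frac1k\sum_{j=1}^k\widehat\theta_j^T\nabla\ell_j(\beta^*)+o_{\mathbb P}(n^{-1/2}),
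\qquad
\frac{\sqrt n\,(\overline\beta^{\,d}_v-\beta_v^*)}{\sqrt{\phi\,\theta_v}}\leadsto N(0,1).
$$

## 4 Discussion

The two proofs of Theorem 3.3 compare as follows.

| Task | Battey et al. (2015, Section 7.1) | Section 5.1 below |
|---|---|---|
| Local variances | A bound uniform over subsamples, quoted from Zhao et al. (2014) | The deterministic inequality (5.1) |
| Accumulated bias | An integrated LASSO tail bound, truncation into three terms, and the Hoeffding, Markov and Jensen inequalities | (5.1), Cauchy–Schwarz and Condition 2.1 |
| Normal limit | The Lindeberg–Feller theorem, checked with fourth moments | (5.1) and one characteristic function estimate |

One can already shorten their argument by combining the single sample analysis of Javanmard and Montanari (2014) with the union bounds of Lee et al. (2017). That route still needs $\max_j\widehat\Sigma^{(j)}_{vv}$ to be bounded, and hence a concentration inequality, followed by the Lindeberg calculation. Averaging over $j$ first replaces this maximum by a quantity whose expectation is $\Sigma_{vv}$.

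The score test and the estimation theorems of Battey et al. are separate results and are not treated here.

## 5 Proofs

### 5.1 Proofs for Section 3.1

Put

$$
A=\Big(\frac1n\sum_{i=1}^nX_{iv}^2\Big)^{1/2},\qquad L=\Big(\frac1k\sum_{j=1}^k\|h_j\|_1^2\Big)^{1/2}.
$$

The following lemma involves no probability.

**Lemma 5.1.** *Suppose that $\vartheta_1\le1/2$ and that every $z^{(j)}$ satisfies (3.1). Then every $Q_j$ is positive, and the vector $w\in\mathbb R^n$ with blocks $w^{(j)}=z^{(j)}/(\sqrt n\,Q_j)$ satisfies*

$$
\|w\|_2=1,\qquad \|w\|_\infty^2\le\frac{2A\vartheta_2}{\sqrt n},\qquad |T_n-w^T\varepsilon|\le2A\sqrt n\,\vartheta_1L .
$$

*Proof.* Coordinate $v$ of the first constraint and the Cauchy–Schwarz inequality give

$$
\frac12\le\frac1{n_k}\sum_{i\in\mathcal I_j}X_{iv}z^{(j)}_i\le\big(\widehat\Sigma^{(j)}_{vv}\big)^{1/2}Q_j .
$$

Thus $Q_j>0$. The numbers $\widehat\Sigma^{(j)}_{vv}$ average to $A^2$, so

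$$
\frac1k\sum_{j=1}^kQ_j^{-2}\le4A^2. \tag{5.1}
$$

Each block has $\|w^{(j)}\|_2^2=1/k$. Hence $\|w\|_2=1$ and, by (5.1),

$$
\|w\|_\infty^4\le\sum_{j=1}^k\|w^{(j)}\|_2^2\,\|w^{(j)}\|_\infty^2\le\frac1k\sum_{j=1}^k\frac{\vartheta_2^2}{nQ_j^2}\le\frac{4A^2\vartheta_2^2}{n}.
$$

Finally, substituting the model into the debiased estimator gives

$$
\widehat\beta^{\,d}_{j,v}-\beta_v^*=\frac{z^{(j)T}\varepsilon^{(j)}}{n_k}+\Big(e_v-\frac{X^{(j)T}z^{(j)}}{n_k}\Big)^Th_j .
$$

Multiply by $\sqrt n/(kQ_j)$ and sum over $j$. The first terms sum to $w^T\varepsilon$. By (3.1), the sum of the second terms has absolute value at most $\sqrt n\,\vartheta_1k^{-1}\sum_j\|h_j\|_1/Q_j$. By Cauchy–Schwarz and (5.1), this is at most $2A\sqrt n\,\vartheta_1L$. ∎

*Proof of Theorem 3.3.* Since $\mathbb EA^2=\Sigma_{vv}\le C_{\max}$, we have $A=O_{\mathbb P}(1)$. Condition 2.1 with $\delta=1/d$ gives $L\le\max_j\|h_j\|_1\lesssim s\omega$ outside an event of probability at most $k/d\to0$. As $\vartheta_1\asymp\omega\to0$, Lemma 5.1 yields

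$$
T_n-w^T\varepsilon=O_{\mathbb P}(\sqrt n\,s\omega^2)=o_{\mathbb P}(1),\qquad \|w\|_\infty=o_{\mathbb P}(1).
$$

On the negligible event that some program is infeasible, take $w$ to be any fixed unit vector. Then $w$ is always a unit vector determined by $X$.

Let $g$ be the characteristic function of $\varepsilon_1$. Its second order expansion at zero gives $|g(u)-e^{-\sigma^2u^2/2}|\le u^2r(|u|)$, where $r$ is bounded and nondecreasing and $r(u)\to0$ as $u\downarrow0$. For complex numbers in the unit disc, $|\prod a_i-\prod a_i'|\le\sum|a_i-a_i'|$. Since $\varepsilon$ is independent of $X$ and $\sum w_i^2=1$,

$$
\big|\mathbb E(e^{\mathrm it\,w^T\varepsilon}\mid X)-e^{-\sigma^2t^2/2}\big|
=\Big|\prod_{i=1}^ng(tw_i)-\prod_{i=1}^ne^{-\sigma^2t^2w_i^2/2}\Big|
\le t^2\,r(|t|\,\|w\|_\infty).
$$

The right side is bounded and tends to zero in probability, so its expectation tends to zero. Hence $w^T\varepsilon\leadsto N(0,\sigma^2)$, and Slutsky's lemma completes the proof. ∎

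If the error law varies with $n$, with variance $\sigma^2$ and bounded fourth moment, the same proof applies with $r(u)=C\min(u,1)$.

*Proof of Corollary 3.4.* The residuals on subsample $j$ are $\varepsilon^{(j)}-X^{(j)}h_j$, so the triangle inequality in $\mathbb R^n$ gives

$$
\big|\overline\sigma-\|\varepsilon\|_2/\sqrt n\big|\le\|X\|_{\max}L .
$$

By (2.1) with $N=1$ and a union bound over the $nd\le d^2$ entries, $\|X\|_{\max}=O_{\mathbb P}(\sqrt{\log d})$. The right side is therefore $O_{\mathbb P}(s\omega\sqrt{\log d})=o_{\mathbb P}(1)$. The law of large numbers now gives $\overline\sigma\to\sigma$ in probability, so $\overline S_n\leadsto N(0,1)$. The distribution functions converge uniformly because $\Phi$ is continuous. ∎

### 5.2 Proofs for Section 3.2

The argument uses the stationarity condition of the pilot twice: to bound the prediction error, and to replace $\widehat\theta_j$ by $\theta$. Both devices are familiar from single sample work; see van de Geer et al. (2014) and van de Geer (2017).

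*Proof of Theorem 3.7.* Let $\xi_i=Y_i-b'(\eta_i)$. The form of the density gives

$$
\log\mathbb E(e^{t\xi_i}\mid X_i)=\frac{b(\eta_i+\phi t)-b(\eta_i)-\phi t\,b'(\eta_i)}{\phi}\le\frac{\phi Ut^2}{2}.
$$

Hence every coordinate of $\nabla\ell_j(\beta^*)=-n_k^{-1}\sum_{i\in\mathcal I_j}\xi_iX_i$ is an average of centered i.i.d. variables with bounded sub-Gaussian norm. The same holds for $\nabla^2\ell_j(\beta^*)\theta-e_v$, whose summands are bounded. By (2.1), Conditions 2.1 and 3.6(iii), and a union bound, with probability at least $1-3k/d$ we have for all $j$

$$
\|\nabla\ell_j(\beta^*)\|_\infty+\|\nabla^2\ell_j(\beta^*)\theta-e_v\|_\infty\lesssim\omega,\qquad
\|h_j\|_1\lesssim s\omega,\qquad
\|\widehat\theta_j-\theta\|_1\lesssim s_1\omega .
$$

Work on this event. Perturbing one coordinate of the minimizer and using Condition 3.6(iv) shows that $\|\nabla\ell_j(\widehat\beta_j)\|_\infty\le\lambda\lesssim\omega$.

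For large $n$, $|X_i^Th_j|\le M\|h_j\|_1\le1$. On $[-M-1,M+1]$ we have $b''\ge c$ and $|b'''|\le C$. The mean value theorem therefore gives

$$
\frac c{n_k}\sum_{i\in\mathcal I_j}(X_i^Th_j)^2\le h_j^T\{\nabla\ell_j(\widehat\beta_j)-\nabla\ell_j(\beta^*)\}\lesssim s\omega^2. \tag{5.2}
$$

Now use the identity

$$
\begin{aligned}
h_{j,v}-\widehat\theta_j^T\nabla\ell_j(\widehat\beta_j)+\theta^T\nabla\ell_j(\beta^*)
={}&(\theta-\widehat\theta_j)^T\nabla\ell_j(\widehat\beta_j)+\{e_v-\nabla^2\ell_j(\beta^*)\theta\}^Th_j\\
&-\theta^T\{\nabla\ell_j(\widehat\beta_j)-\nabla\ell_j(\beta^*)-\nabla^2\ell_j(\beta^*)h_j\}.
\end{aligned}
$$

By Hölder's inequality, the first two terms on the right are $O(s_1\omega^2)$ and $O(s\omega^2)$. The third is $O(s\omega^2)$ by Taylor's theorem, the bound $|X_i^T\theta|\le M$ and (5.2). Averaging over $j$,

$$
\overline\beta^{\,d}_v-\beta_v^*=-\frac1k\sum_{j=1}^k\theta^T\nabla\ell_j(\beta^*)+O\big((s\vee s_1)\omega^2\big).
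$$

The remainder is $o(n^{-1/2})$ by the assumed scaling. Replacing $\theta$ by $\widehat\theta_j$ in the sum costs $O(s_1\omega^2)$, which proves the expansion.

The leading term in the last display equals $n^{-1}\sum_i(X_i^T\theta)\xi_i$. Its summands are i.i.d. and centered, with variance $\phi\,\theta^TJ^*\theta=\phi\theta_v\ge\phi\theta_{\min}$ and bounded third absolute moment. Lyapunov's central limit theorem gives the normal limit. ∎

## A Auxiliary Results

The first result confirms that $T_n$ exists under the usual tuning. The feasible point is the one used by Javanmard and Montanari (2014).

**Proposition A.1.** *Assume Conditions 3.1 and 3.2 and $k=o(\sqrt n/(s\log d))$. There is a constant $a$ such that, if $\vartheta_1\ge a\omega$ and $\vartheta_2\ge a\sqrt{\log n}$, all $k$ programs are feasible with probability tending to one.*

*Proof.* Take $z^{(j)}=X^{(j)}\Sigma^{-1}e_v$. Its entries $z_i$ have sub-Gaussian norm at most $\kappa/C_{\min}$, and $\mathbb E(X_iz_i)=e_v$. Apply (2.1) to the $kd$ averages of products in the first constraint, and with $N=1$ to the $n$ entries in the second. For large $n$, some constraint fails with probability at most $2kd^{1-ca^2}+2n^{1-ca^2}$. This tends to zero once $ca^2\ge2$. ∎

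The second result goes beyond the regime $d\gg n$.

**Proposition A.2.** *Theorem 3.3 remains true for any sequence of dimensions $d\ge2$.*

*Proof.* The assumption $d\ge n$ was used only to show $L=O_{\mathbb P}(s\omega)$. Apply Condition 2.1 with $\delta=d^{-5}$, so that $\mathbb P(\|h_j\|_1>Cs\omega)\le d^{-5}$. Along those $n$ with $d\ge n^{1/10}$, the union bound still works, because $kd^{-5}\le k/\sqrt n\to0$.

Along the remaining $n$, eventually $n_k/d^2\ge n^{3/10}$. Let $G_j$ be the event that the smallest eigenvalue of $\widehat\Sigma^{(j)}$ is at least $C_{\min}/2$. It occurs whenever $\|\widehat\Sigma^{(j)}-\Sigma\|_{\max}\le\min(C_{\min},1)/(2d)$. So (2.1) gives

$$
\sum_{j=1}^k\mathbb P(G_j^c)\le2kd^2e^{-cn_k/d^2}\to0 .
$$

Put $\zeta_j=X^{(j)T}\varepsilon^{(j)}/n_k$. Stationarity of the LASSO gives $\|\widehat\Sigma^{(j)}h_j-\zeta_j\|_\infty\le\lambda$. Hence, on $G_j$,

$$
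\frac{C_{\min}}{2d}\|h_j\|_1^2\le h_j^T\widehat\Sigma^{(j)}h_j\le\|h_j\|_1(\lambda+\|\zeta_j\|_\infty).
$$

Each coordinate of $\zeta_j$ is an average of centered i.i.d. variables with bounded fourth moment, so $\mathbb E\|\zeta_j\|_\infty^4\lesssim d/n_k^2\lesssim d\omega^4$. Therefore $\mathbb E(\|h_j\|_1^4\mathbf 1_{G_j})\lesssim d^5\omega^4$. Splitting according to whether $\|h_j\|_1\le Cs\omega$ and applying Cauchy–Schwarz,

$$
\mathbb E(\|h_j\|_1^2\mathbf 1_{G_j})\lesssim s^2\omega^2+(d^5\omega^4\cdot d^{-5})^{1/2}\lesssim s^2\omega^2 .
$$

Averaging over $j$ and applying Markov's inequality on $\bigcap_jG_j$ gives $L=O_{\mathbb P}(s\omega)$. ∎
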